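# Strong dichotomy by avoiding cosets

Claude

*Autonomous unpublished manuscript*

## Annotated Content

**§0 Introduction**

**§1 Systems and ranks**

[Shelah's systems of groups and the Grossberg–Shelah rank are recalled. The elements of rank above a given value form a coset.]

**§2 On avoiding few cosets**

[One monochromatic triangle shows that a point can be moved into new equivalence classes without entering any of a few given cosets.]

**§3 The dichotomy**

[A tree of approximations is chosen one point at a time. The same argument serves for $\lambda=\aleph_0$ and for singular $\lambda$.]

## §0 Introduction

Let $\lambda$ be $\aleph_0$ or a strong limit cardinal of countable cofinality. Consider an inverse limit of a sequence of groups of size at most $\lambda$, with at most $\lambda$ subgroups that are images of other such limits. Suppose that for each $\mu<\lambda$, every neighbourhood of the identity has $\mu$ elements that are pairwise inequivalent modulo each of the subgroups. The main theorem of [Sh 664] (5.9, and in full generality 5.21) says that there are then $2^\lambda$ such elements. This note gives a short, self-contained proof; see 3.1 and 3.5.

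Grossberg and Shelah proved a dichotomy of this kind for $\mathrm{Ext}_p(G,\mathbb Z)$ in [GrSh 302]. In [GrSh 302a] they treated finitely many subgroups and groups of size below $\lambda$, using minimal vectors of ranks and partitions of pairs and triples. For related questions on equivalence relations not given by groups, see [Sh 724].

The proof in [Sh 664] first reduces to systems of smaller groups (5.2). It then makes six statements about ranks homogeneous on quadruples (5.10), and computes the ranks of products along eventually different branches by a case analysis (5.20). The case $\lambda=\aleph_0$ has a separate proof by forcing, following [Sh 273].

None of these steps is needed here. We choose the approximating points one at a time, instead of forming products from homogeneous sequences. Every requirement on the next point, apart from being near its parent, then says that it misses some coset. Lemma 2.3, which does not mention ranks, meets all these requirements together.

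The rank and its properties in §1 are due to Grossberg and Shelah. So is the plan of bounding ranks along approximations in order to reach a descending sequence of ordinals. Passing to eventual values of the ranks is the usual semiscale argument [Mo], and the tree is a fusion in the manner of [My]. Lemma 2.3 is a relative of B. H. Neumann's covering lemma [Ne]. Its colouring of quotients goes back to Schur [Sc], and partition relations were applied to infinite coverings of groups in [FLM]. The contribution of this note is the reduction of the theorem to that lemma.

## §1 Systems and ranks

**1.1 Convention.** 1) $\lambda$ is $\aleph_0$ or a strong limit cardinal of cofinality $\aleph_0$. A set is *small* if its cardinality is below $\lambda$. Finite unions, finite products and power sets of small sets are small.

2) A *coset* in a group is a subset closed under $(x,y,z)\mapsto xy^{-1}z$. These are the cosets of subgroups, together with the empty set. If $D$ is a coset, so are $D^{-1}$ and every translate $Dy$.

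**1.2 Definition** ([Sh 664, 5.1]). 1) A *$(\lambda,\mathbf I)$-system* $\mathcal A$ consists of:

- (A) an inverse system of groups $\langle G_n,\pi_{m,n}:m\le n<\omega\rangle$ with limit $G_\omega$, where $|G_n|\le\lambda$;
- (B) a nonempty set $\mathbf I$ with $|\mathbf I|\le\lambda$;
- (C) for each $t\in\mathbf I$, an inverse system of groups $\langle H^t_n,\pi^t_{m,n}:m\le n<\omega\rangle$ with limit $H^t_\omega$, where $|H^t_n|\le\lambda$;
- (D) homomorphisms $\sigma^t_n:H^t_n\to G_n$ that commute with the projections, and so induce $\sigma^t_\omega:H^t_\omega\to G_\omega$.

The groups need not be abelian. We fix such a system and take the $H^t_n$ pairwise disjoint. Put $K_t=\operatorname{Rang}(\sigma^t_\omega)$, and write $f{\restriction}n$ for the image of $f\in G_\omega$ in $G_n$.

2) For $J\subseteq\mathbf I$, a family $\langle f_i\rangle$ in $G_\omega$ is *$J$-separated* if $f_if_j^{-1}\notin K_t$ whenever $i\ne j$ and $t\in J$.

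3) $\operatorname{nu}(\mathcal A)$ is the supremum of the cardinals $\mu$ with the following property: for each $n$ there is an $\mathbf I$-separated sequence of length $\mu$ whose terms, in case $\mu\le\lambda$, have a common image in $G_n$. The notation $\operatorname{nu}(\mathcal A)=^+\mu$ says that the supremum equals $\mu$ and is attained.

**1.3 Definition.** 1) A *successor* of $h\in H^t_n$ is an $h'\in H^t_{n+1}$ with $\pi^t_{n,n+1}(h')=h$.

2) Define $R^t_{n,\alpha}\subseteq H^t_n\times G_\omega$ by recursion on the ordinal $\alpha$, for all $n$ at once. The pair $(h,f)$ belongs to $R^t_{n,\alpha}$ iff

- (a) $\sigma^t_n(h)=f{\restriction}n$, and
- (b) for each $\beta<\alpha$, some successor $h'$ of $h$ has $(h',f)\in R^t_{n+1,\beta}$.

3) For $h\in H^t_n$, let $r_h(f)$ be the least $\alpha$ with $(h,f)\notin R^t_{n,\alpha}$, or $\infty$ if there is none. The sets $R^t_{n,\alpha}$ decrease with $\alpha$, so
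$$r_h(f)>\alpha\iff(h,f)\in R^t_{n,\alpha}.$$
(In the notation of [GrSh 302a], $r_h(f)=\mathrm{rk}_t(h,f)+1$.)

**1.4 Claim.** *Let $h\in H^t_n$.*

1) *For $\alpha$ an ordinal or $\infty$, the set $\{f\in G_\omega:r_h(f)>\alpha\}$ is a coset.*

2) *If $f\notin K_t$, then $r_h(f)<\infty$.*

3) *If $f\notin K_t$ and $\sigma^t_n(h)=f{\restriction}n$, then $r_{h'}(f)<r_h(f)$ for every successor $h'$ of $h$.*

*Proof.* 1) For $\alpha=\infty$ the set is empty. For an ordinal $\alpha$, the set $R^t_{n,\alpha}$ is the intersection of the subgroup defined by (a) with the images of the $R^t_{n+1,\beta}$, $\beta<\alpha$, under the homomorphism $\pi^t_{n,n+1}\times\mathrm{id}$. So it is a subgroup, by induction on $\alpha$. Now use $(h,x)(h,y)^{-1}(h,z)=(h,xy^{-1}z)$.

2) Suppose $r_h(f)=\infty$. Then (a) holds, and by (b) no ordinal bounds the values $r_{h'}(f)$ at the successors $h'$ of $h$. The successors form a set, so one of them has $r_{h'}(f)=\infty$. Iterating gives $g\in H^t_\omega$ with $\sigma^t_\omega(g)=f$.

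3) By 2), $\alpha=r_{h'}(f)$ is an ordinal. Then $h'$ witnesses (b) for every $\beta<\alpha$, so $r_h(f)>\alpha$. $\square_{1.4}$

## §2 On avoiding few cosets

**2.1 Definition.** $\mathcal A$ is *wide* if for every small $J\subseteq\mathbf I$, every $\mu<\lambda$ and every $n<\omega$, there is a $J$-separated sequence of length $\mu$ whose terms have a common image in $G_n$.

We need only the triangle case of the theorems of Ramsey and of Erdős and Rado [ErRa]. The standard proof is included for completeness.

**2.2 Fact.** *For every small set $C$ there is $\mu<\lambda$ such that each colouring $c$ of the pairs $i<j<\mu$ by members of $C$ has a monochromatic triangle.*

*Proof.* Take a cardinal $\mu$ with $2^{|C\times C|}<\mu<\lambda$, and suppose $c$ has no such triangle. For $j<\mu$ define $B_j\subseteq j$ recursively: $i<j$ enters $B_j$ iff $c(k,i)=c(k,j)$ for all $k\in B_j\cap i$. Let $w_j$ list the colours $c(i,j)$, $i\in B_j$, in increasing order of $i$. A repetition would give a monochromatic triangle, so $w_j$ amounts to a well-ordering of a subset of $C$.

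Hence $w_j=w_{j'}$ for some $j<j'$. By induction on $i\le j$, we have $B_j\cap i=B_{j'}\cap i$, and $c(k,j)=c(k,j')$ for all $k$ in this set. For $i=j$ this gives $j\in B_{j'}$. So $w_{j'}$ is longer than $w_j$, a contradiction. $\square_{2.2}$

**2.3 Lemma.** *Assume*

- (a) *$\mathcal A$ is wide, $a\in G_\omega$ and $n<\omega$;*
- (b) *$J\subseteq\mathbf I$ and $F\subseteq G_\omega$ are small;*
- (c) *$\mathcal D$ is a small family of cosets in $G_\omega$, none of which contains $a$.*

*Then some $b\in G_\omega$ with $b{\restriction}n=a{\restriction}n$ lies in no member of*
$$C=\mathcal D\cup\{K_ty:t\in J,\ y\in F\}.$$

*Proof.* Take $\mu$ for $C$ as in 2.2, and a $J$-separated sequence $\langle f_i:i<\mu\rangle$ with a common image in $G_n$. For $i<j$ put $b_{ij}=f_if_j^{-1}a$, so that $b_{ij}{\restriction}n=a{\restriction}n$.

If no $b_{ij}$ works, colour each pair $i<j$ by a member of $C$ containing $b_{ij}$. Let $i<j<k$ be a triangle of a single colour $D$. Then
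$$a=b_{jk}\,b_{ik}^{-1}\,b_{ij}\in D.$$
By (c), $D$ must be some $K_ty$ with $t\in J$. It contains both $b_{ij}$ and $a$, so $f_if_j^{-1}=b_{ij}a^{-1}\in K_t$. This contradicts separation. $\square_{2.3}$

## §3 The dichotomy

**3.1 Theorem.** *If $\mathcal A$ is wide, then $G_\omega$ contains an $\mathbf I$-separated family $\langle f_\eta:\eta\in{}^\lambda2\rangle$.*

The approximations are chosen in 3.3, and 3.4 shows that their limits remain separated.

**3.2 Notation.** Fix cardinals $0=\lambda_0<\lambda_1<\cdots$ with supremum $\lambda$. Write
$$\mathbf I=\bigcup_{m<\omega}J_m,\qquad \bigcup_{t,n}H^t_n=\bigcup_{m<\omega}P_m$$
as increasing unions of small sets. Let $T_m={}^{\lambda_m}2$ and $T=\bigcup_mT_m$. For $s\in T_{m+1}$ let $s^-=s{\restriction}\lambda_m$.

Fix a well-ordering $\prec$ of $T$ that puts each $T_m$ before $T_{m+1}$. Every $T_m$ is small, so every node has a small set of $\prec$-predecessors.

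**3.3 Claim.** *If $\mathcal A$ is wide, there are $a_s\in G_\omega$, for $s\in T$, such that for all $m$ and all distinct $s,u\in T_{m+1}$:*

- $(\alpha)$ $a_s{\restriction}m=a_{s^-}{\restriction}m$;
- $(\beta)$ $a_sa_u^{-1}\notin K_t$ *for* $t\in J_m$;
- $(\gamma)$ $r_h(a_sa_u^{-1})\le r_h(a_{s^-}a_{u^-}^{-1})$ *for* $h\in P_m$.

*Proof.* Let $a_\emptyset$ be the identity and proceed along $\prec$. At $s\in T_{m+1}$ put $a=a_{s^-}$ and $F=\{a_u:u\prec s\}$. Let $\mathcal D$ consist of the sets
$$\{x:r_h(xy^{-1})>r_h(ay^{-1})\}\quad\text{and}\quad\{x:r_h(yx^{-1})>r_h(ya^{-1})\}$$
for $h\in P_m$ and $y\in F$. This family is small and its members omit $a$. They have the form $Dy$ or $D^{-1}y$ with $D$ as in 1.4(1), so they are cosets. Let $a_s$ be the element given by 2.3 for $n=m$ and $J=J_m$.

Clause $(\alpha)$ holds by this choice. So does $(\beta)$, which is symmetric in $s$ and $u$. For $(\gamma)$, note that both $s^-$ and $u^-$ precede both $s$ and $u$. If $u\prec s$, the choice of $a_s$ and then the choice of $a_u$ give
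$$r_h(a_sa_u^{-1})\le r_h(a_{s^-}a_u^{-1})\le r_h(a_{s^-}a_{u^-}^{-1}).$$
If $s\prec u$, the choice of $a_u$ and then the choice of $a_s$ give the same bound, with middle term $r_h(a_sa_{u^-}^{-1})$. $\square_{3.3}$

**3.4 Proposition.** *Let $t\in\mathbf I$ and $x,x_0,x_1,\ldots\in G_\omega$. Assume*

- (a) *$x_m{\restriction}m=x{\restriction}m$ for all $m$;*
- (b) *$x_m\notin K_t$ for all large $m$;*
- (c) *for each $h\in\bigcup_nH^t_n$, the sequence $\langle r_h(x_m):m<\omega\rangle$ is eventually non-increasing.*

*Then $x\notin K_t$.*

*Proof.* By (b) and 1.4(2), each sequence in (c) eventually takes a constant ordinal value $\rho(h)$. Suppose $x=\sigma^t_\omega(\langle h_n:n<\omega\rangle)$, and fix $n$. For $m\ge n$, clause (a) gives $\sigma^t_n(h_n)=x_m{\restriction}n$. So for all large $m$, by 1.4(3),
$$\rho(h_{n+1})=r_{h_{n+1}}(x_m)<r_{h_n}(x_m)=\rho(h_n).$$
Thus $\langle\rho(h_n):n<\omega\rangle$ is a strictly decreasing sequence of ordinals, which is impossible. $\square_{3.4}$

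*Proof of 3.1.* Take the $a_s$ from 3.3. By $(\alpha)$, each $\eta\in{}^\lambda2$ determines an $f_\eta\in G_\omega$ with $f_\eta{\restriction}m=a_{\eta\restriction\lambda_m}{\restriction}m$ for all $m$. Given $\eta\ne\nu$ and $t\in\mathbf I$, put
$$x=f_\eta f_\nu^{-1},\qquad x_m=a_{\eta\restriction\lambda_m}\,a_{\nu\restriction\lambda_m}^{-1}.$$
Then 3.4(a) holds. For all large $m$ we have $\eta{\restriction}\lambda_m\ne\nu{\restriction}\lambda_m$ and $t\in J_m$, and any given $h$ eventually lies in $P_m$. So $(\beta)$ gives 3.4(b), and $(\gamma)$ gives 3.4(c). Hence $f_\eta f_\nu^{-1}\notin K_t$. $\square_{3.1}$

It remains to put the result in its original forms.

**3.5 Conclusion.** *Let $\lambda$ be $\aleph_0$ or a strong limit of cofinality $\aleph_0$, and let $\mathcal A$ be a $(\lambda,\mathbf I)$-system.*

1) ([Sh 664, 5.9 and 5.21]) *$\operatorname{nu}(\mathcal A)\ge\lambda$ implies $\operatorname{nu}(\mathcal A)=^+2^\lambda$.*

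2) (Includes [Sh 664, 1.1] and [GrSh 302a, 1.1]) *If every $G_n$ is small and there are $\mathbf I$-separated sequences of all lengths $\mu<\lambda$, then there is one of length $2^\lambda$.*

*Proof.* 1) Fix $\mu<\lambda$ and $n$. Some $\mu'>\mu$ has the property in 1.2(3); take a sequence witnessing it for $n$. If $\mu'\le\lambda$, its terms have a common image in $G_n$. If $\mu'>\lambda$, then more than $\lambda$ of its terms do, since $|G_n|\le\lambda$. So $\mathcal A$ is wide, and 3.1 gives an $\mathbf I$-separated sequence of length $2^\lambda>\lambda$. No larger cardinal occurs, because $|G_\omega|\le\lambda^{\aleph_0}\le2^\lambda$.

2) Fix $\mu<\lambda$ and $n$. Take an $\mathbf I$-separated sequence whose length is a cardinal strictly between $\mu\cdot|G_n|$ and $\lambda$. At least $\mu$ of its terms have a common image in $G_n$. So $\mathcal A$ is wide, and 3.1 applies. $\square_{3.5}$
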